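\documentclass[12pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{\bf A Simpler Proof of the Dudek--Platt Theorem on Prime Squares and Square-Free Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Dudek and Platt showed that if $n\geq 10$ and $n\not\equiv 1 \bmod 4$, then $n-p^2$ is positive and square-free for some prime $p$. Their proof needs new bounds for primes in progressions, drawn from a numerical verification of GRH, and a computer search up to $2.5\cdot 10^{14}$. We give a proof that needs neither. One counting argument covers all $n\geq 400$, and the search is replaced by a table that can be checked by hand from the primes below $7000$.
\end{abstract}

\section{Introduction}

A square-free number is a positive integer with no repeated prime factor. Erd\H{o}s \cite{erdos} showed that only finitely many positive integers $n\not\equiv 1\bmod 4$ fail to be a prime square plus a square-free number. Eighty years later, Dudek and Platt \cite{dp} gave the result its explicit form.

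\begin{thm}\label{main}
If $n\geq 10$ is an integer and $n\not\equiv 1\bmod 4$, then $n$ is the sum of the square of a prime and a square-free number.
\end{thm}

Their proof, which also appears in \cite[\S4.2]{thesis}, is the only one we know of. It uses estimates for primes in progressions to $24$ moduli. For $19$ of these, the estimates had to be derived from Platt's computations of zeros of $L$-functions. This settles $n\geq 2.5\cdot10^{14}$, and the smaller integers are tested one at a time on a cluster.

Our aim is to remove both computations. We quote the Brun--Titchmarsh inequality, an upper bound for $\pi(x)$, and the estimates of Ramar\'e and Rumely \cite{rr} for the three moduli $9$, $25$ and $49$. These published estimates involve computation of their own, but nothing further requires a machine.

The plan is that of Erd\H{o}s. If $n$ is a counterexample, each odd prime $p<\sqrt n$ satisfies
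$$n=p^2+Bq^2$$
for some odd prime $q$. One counts the possible $p$ by congruences when $q$ is small, and by quadratic forms when $B$ is small. From Dudek and Platt we take the observation that $B\equiv n-1\bmod 24$ when $p,q>3$, and the combination of \cite{rr} with Brun--Titchmarsh.

The difference is that we place the division between the two cases so that only \emph{one} value of $B$ occurs, out of a list of twenty. As $-B$ must be a square modulo each odd prime factor of $n$, this value accounts for very few primes $p$, even when $n$ is small. The resulting count is sharp enough to exclude whole intervals of small $n$ at once. Section 2 sets up the count and treats $n\geq 12500^2$, and Section 3 applies it to smaller $n$.

\section{Theorem \ref{main} for large integers}

The letters $p$, $q$ and $\ell$ denote primes. Suppose that $n\geq 400$ is a counterexample to Theorem \ref{main}, and put $x=\sqrt n$. We assume nothing more about the size of $n$ until Section \ref{collect}. Three parameters depend on $n\bmod 3$:
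\begin{center}
\begin{tabular}{llll}
type I ($n\not\equiv1\bmod 3$): & $b=5$, & $h=6$, & $C=16.5$;\\
type II ($n\equiv1\bmod 3$): & $b=7$, & $h=4$, & $C=5$.
\end{tabular}
\end{center}
Thus $h$ is the number of reduced classes $t\bmod 9$ with $t^2\not\equiv n\bmod 9$. For $0<y\leq x$ let
$$S(y)=\{p:\ b\leq p<y,\ \ 9\nmid n-p^2\}.$$
If $p\in S(y)$, then $n-p^2$ is positive, is not square-free, and is divisible by neither $4$ nor $9$. Hence
\begin{equation}\label{rep}
n=p^2+Bq^2\qquad\text{for some } q\geq5 \text{ and } B\geq 1.
\end{equation}
Let $N_q(y)$ count the $p\in S(y)$ with $q^2\mid n-p^2$. Let $r(y)$ count the $p\in S(y)$ that satisfy (\ref{rep}) with $q\geq b$ and $B<b^2$. If $X\geq\max(x,b^2)$, then $q\geq X/b$ implies both of these conditions, so
\begin{equation}\label{key}
|S(y)|\leq r(y)+\sum_{5\leq q<X/b}N_q(y).
\end{equation}

\subsection{Case 1: small $q$}

For integers $u\geq0$ and $0\leq v\leq 8$, define
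$$f(9u+v)=hu+\min\big(h,\lceil 2v/3\rceil\big).$$

\begin{lemma}\label{small}
For $q\geq5$ we have
$$N_q(y)\leq f\big(\lceil y/q^2\rceil\big)\leq \frac{hy}{9q^2}+\frac{20}{9}.$$
In particular, $N_q(y)\leq1$ when $q\geq\sqrt y$.
\end{lemma}

\begin{proof}
If $q\mid n$, only $p=q$ can be counted. Otherwise the square roots of $n$ modulo $q^2$, if there are any, form a pair $\pm a$. For each $p$ counted, choose the sign so that $t=\pm p\equiv a\bmod q^2$. The odd integers $t\equiv a\bmod q^2$ in $(-y,y)$ form a progression with difference $2q^2$ and at most $\lceil y/q^2\rceil$ terms. Of any nine consecutive terms, exactly $h$ satisfy $3\nmid t$ and $t^2\not\equiv n\bmod 9$. Of any $v$ consecutive terms, at most $\lceil 2v/3\rceil$ satisfy $3\nmid t$. This gives the first inequality. The second follows from $f(L)\leq h(L-1)/9+20/9$, which need only be checked for $0\leq L\leq 8$.
\end{proof}

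\subsection{Case 2: small $B$}

The next proof uses the classical correspondence between representations of $n$ and square roots of $-B$ modulo $n$, followed by the usual argument for the divisor bound.

\begin{lemma}\label{large}
Either $r(y)\leq5$, or $r(y)\leq\rho$ for some power of two $\rho$ with $\rho^5\leq Cn$.
\end{lemma}

\begin{proof}
Assume that $r(y)>5$, and consider the solutions of (\ref{rep}) with $p\in S(y)$, $q\geq b$ and $B<b^2$.

\emph{All the solutions have the same $B$.} Since $p^2\equiv q^2\equiv1\bmod 24$, we have $B\equiv n-1\bmod 24$. Also $4\nmid B$ and $9\nmid B$, so $B$ is one of the values in Table \ref{forms}. The only pairs there that agree modulo $24$ are $\{6,30\}$ and $\{15,39\}$. These belong to type II, where $p,q\geq7$, so that $p^2,q^2\equiv\pm1\bmod5$. Now $B\in\{15,30\}$ forces $n\equiv\pm1\bmod5$, whereas $B\in\{6,39\}$ forces $n\equiv0,\pm2\bmod5$. Hence only one $B$ occurs.

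\emph{Counting the solutions.} Let $m$ be the odd part of $n$, and $\omega$ the number of distinct primes dividing $m$. A prime dividing both $m$ and $B$ would equal $p$ in every solution, so $\gcd(m,B)=1$. Put
$$(M,\rho)=\begin{cases}
(4m,\,2^{\omega}) & \text{if } B\in\{1,3\},\\
(n/2,\,2^{\omega}) & \text{if } B\equiv7\bmod 8,\\
(2m,\,2^{\omega-1}) & \text{otherwise.}
\end{cases}$$
Using $n\equiv B+1\bmod 8$, we see that $M\sqrt B>n$ in every case.

A solution with $p\neq q$ has $q\nmid n$. It gives two reduced fractions $p/t$, with $t=\pm q$, each of which is a square root of $-B$ modulo $n$. These fractions lie in at most $2\rho$ classes modulo $M$. Indeed, there are at most $2^\omega$ roots modulo $m$, one odd class modulo $2$, and two odd classes modulo $4$; and for $j\geq3$ the square roots of an odd number modulo $2^j$ lie in at most two classes modulo $2^{j-1}$. If two of the fractions satisfy $p/t\equiv p'/t'\bmod M$, then $M\mid pt'-p't$. The identity
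$$n^2=(pp'+Btt')^2+B(pt'-p't)^2$$
and the inequality $M\sqrt B>n$ then force $p/t=p'/t'$. So at most $\rho$ solutions have $p\neq q$.

There is at most one solution with $p=q$. If it existed, we would have $n=(B+1)p^2$. For each of our values of $B$ this gives $\rho\leq4$, and hence $r(y)\leq5$, contrary to assumption. Therefore $r(y)\leq\rho$.

\emph{The size of $\rho$.} Every $\ell\mid m$ has $\big(\frac{-B}{\ell}\big)=1$. Let $\mathcal L_B$ be the set of odd primes $\ell<32$ with this property. Then
$$32^{\omega}\leq m\prod_{\ell\mid m}\frac{32}{\ell}\leq m\prod_{\ell\in\mathcal L_B}\frac{32}{\ell}.$$
Put $g=\gcd(B+1,8)$ when $\rho=2^\omega$, noting that $m\leq n/g$, and put $g=32$ otherwise. In both cases
$$\rho^5\leq C_B\,n,\qquad\text{where}\quad C_B=\frac1g\prod_{\ell\in\mathcal L_B}\frac{32}{\ell}.$$
Table \ref{forms} shows that $C_B\leq C$.
\end{proof}

\begin{table}[ht]
\caption{The possible $B$, with $C_B$ rounded up. A star means that $\rho=2^\omega$.}
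\label{forms}
\centering\small\medskip
\begin{tabular}{|llr|llr|}
\hline
\multicolumn{3}{|c|}{Type I} & \multicolumn{3}{c|}{Type II}\\
$B$ & $\mathcal L_B$ & $C_B$ & $B$ & $\mathcal L_B$ & $C_B$\\ \hline
$1^*$ & 5, 13, 17, 29 & 16.4 & $3^*$ & 7, 13, 19, 31 & 4.9\\
2 & 3, 11, 17, 19 & 3.1 & 6 & 5, 7, 11, 29, 31 & 3.1\\
5 & 3, 7, 23, 29 & 2.4 & $15^*$ & 17, 19, 23, 31 & 0.6\\
$7^*$ & 11, 23, 29 & 0.6 & 21 & 5, 11, 17, 19, 23, 31 & 2.7\\
10 & 7, 11, 13, 19, 23 & 2.4 & 30 & 11, 13, 17, 23, 29, 31 & 0.7\\
11 & 3, 5, 23, 31 & 3.1 & 33 & 7, 17, 19, 23, 29 & 0.7\\
13 & 7, 11, 17, 19, 29, 31 & 1.6 & $39^*$ & 5, 11 & 2.4\\
14 & 3, 5, 13, 19, 23 & 12.4 & 42 & 13, 17, 23, 29, 31 & 0.3\\
17 & 3, 7, 11, 13, 23, 31 & 15.7 & & &\\
19 & 5, 7, 11, 17, 23 & 7.0 & & &\\
22 & 13, 19, 23, 29, 31 & 0.3 & & &\\
$23^*$ & 3, 13, 29, 31 & 3.8 & & &\\ \hline
\end{tabular}
\end{table}

\subsection{Combining the estimates}\label{collect}

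Assume now that $x\geq12500$. For $\gcd(a,k)=1$, write $\pi(x;k,a)$ for the number of primes $p\leq x$ with $p\equiv a\bmod k$, and $\theta(x;k,a)$ for the sum of their logarithms. We use three published results.

\begin{itemize}
\item Ramar\'e and Rumely \cite[Theorems 1 and 2, Tables 1 and 2]{rr}: for $k\in\{9,25,49\}$,\footnote{For $x\leq10^{10}$ the largest of the three tabulated constants is $1.109042$, at $k=9$; the small correction to the entry for $25$ noted in \cite{dp} does not affect this. For $x\geq10^{10}$ the tabulated bounds are $\epsilon x/\varphi(k)$, with $\epsilon=0.003228$, $0.012214$ and $0.017015$ respectively.}
\begin{equation}\label{ap}
\Big|\theta(x;k,a)-\frac{x}{\varphi(k)}\Big|\leq\delta(x)\,x,\qquad
\delta(x)=\begin{cases}1.11/\sqrt x & \text{if } x\leq10^{10},\\ 0.001 & \text{if } x>10^{10}.\end{cases}
\end{equation}
Taking limits from the left gives the same bound for sums over $p<x$.
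\item Rosser and Schoenfeld \cite[Theorem 1]{rs}: for $z>1$,
\begin{equation}\label{pi}
\pi(z)<\frac{z}{\log z}\Big(1+\frac{3}{2\log z}\Big).
\end{equation}
\item Montgomery and Vaughan \cite[Theorem 2]{mv}: for $x>k$,
\begin{equation}\label{bt}
\pi(x;k,a)\leq\frac{2x}{\varphi(k)\log(x/k)}.
\end{equation}
\end{itemize}
We also note that Euler's product for $\zeta(2)$ gives
$$\sum_{q\geq11}\frac1{q^2}<\log\prod_{q\geq11}\Big(1-\frac1{q^2}\Big)^{-1}=\log\frac{128\pi^2}{1225}<0.031.$$

Let $S'$ consist of those $p\in S(x)$ for which neither $25$ nor $49$ divides $n-p^2$. Apart from the primes $2$, $5$ and $7$, this set is obtained by taking the primes below $x$ in $h$ reduced classes modulo $9$, and deleting at most two reduced classes modulo each of $25$ and $49$. By (\ref{ap}),
$$|S'|\log x\geq\sum_{p\in S'}\log p\geq\Big(\frac h6-\frac2{20}-\frac2{42}-(h+4)\delta(x)\Big)x-\log70.$$
In the other direction, the argument for (\ref{key}) and the last part of Lemma \ref{small} give
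\begin{align*}
|S'|&\leq r(x)+\sum_{11\leq q<x/b}N_q(x)\\
&\leq r(x)+\pi(x/b)+\frac{11}{9}\pi(\sqrt x)+\sum_{11\leq q<\sqrt x}\Big(N_q(x)-\frac{20}9\Big).
\end{align*}
As $x\geq12500$, Lemma \ref{large} gives $r(x)\leq(16.5x^2)^{1/5}<0.69\sqrt x$, and (\ref{pi}) gives $\pi(\sqrt x)<0.28\sqrt x$. Thus
$$r(x)+\frac{11}9\pi(\sqrt x)+\frac{\log70}{\log x}<1.05\sqrt x.$$
Comparing the two bounds for $|S'|$ and applying (\ref{pi}) to $\pi(x/b)$, we obtain
\begin{equation}\label{final}
\frac h6-\frac{31}{210}\leq T+G(x),
\end{equation}
where
\begin{align*}
T&=\frac{\log x}{x}\sum_{11\leq q<\sqrt x}\Big(N_q(x)-\frac{20}9\Big),\\
G(x)&=\frac1b\Big(1+\frac{\log b}{\log(x/b)}\Big)\Big(1+\frac{3}{2\log(x/b)}\Big)+\frac{1.05\log x}{\sqrt x}+(h+4)\delta(x).
\end{align*}
The left side of (\ref{final}) exceeds $0.852$ for type I and $0.519$ for type II.

Suppose that $x\leq10^{10}$. By Lemma \ref{small}, the right side of (\ref{final}) is at most
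$$\frac{0.031h}{9}\log x+G(x).$$
Each term here is a convex function of $\log x$ in this range, so the maximum is at $x=12500$ or $x=10^{10}$. The two endpoint values are less than $0.671$ and $0.707$ for type I, and less than $0.515$ and $0.485$ for type II. This contradicts (\ref{final}).

Suppose that $x>10^{10}$. For $11\leq q\leq x^{1/4}$, applying (\ref{bt}) to two classes modulo $q^2$ gives
$$N_q(x)\leq 1+\frac{8x}{q(q-1)\log x}\leq1+\frac{8.8x}{q^2\log x}.$$
Using Lemma \ref{small} for the larger $q$, we find that
$$T\leq8.8\cdot0.031+\frac23\cdot\frac{\log x}{x^{1/4}-1}<0.322.$$
In this range $G$ is decreasing, and is less than $0.241$ for type I and $0.176$ for type II. Again (\ref{final}) fails. This proves Theorem \ref{main} for $n\geq12500^2$.

\section{Verification for Small $n$}

It remains to exclude $20\leq x\leq12500$, for which we use (\ref{key}) with exact counts of primes, and to deal with $n<400$.

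\subsection{The Method}

Suppose that $y\leq x\leq X$ and $X\geq b^2$. By (\ref{key}) and Lemmas \ref{small} and \ref{large},
\begin{equation}\label{test}
s\leq Q+E+R,
\end{equation}
where the four numbers depend only on $y$, $X$ and the type of $n$, as follows.
\begin{itemize}
\item For type I, $s$ is the number of primes in $[5,y)$. For type II, we count the primes in $[7,y)$ congruent to $\pm1$, to $\pm2$ and to $\pm4$ modulo $9$, and $s$ is the sum of the two smallest counts. In both cases $s\leq|S(y)|$.
\item $Q$ is the number of primes in $[5,X/b)$.
\item $E=\sum_{5\leq q<\sqrt y}\big(f(\lceil y/q^2\rceil)-1\big)$.
\item $R=\max(5,\rho)$, where $\rho$ is the largest power of two with $\rho^5\leq CX^2$.
\end{itemize}
If (\ref{test}) is false, there is no counterexample of that type in $[y^2,X^2]$.

For the first four intervals of type II we use a smaller $R$. Sort the primes in $[7,119)$ into six boxes:
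\begin{center}\small
\begin{tabular}{c|l|l}
 & $\pm1\bmod5$ & $\pm2\bmod5$\\ \hline
$\pm1\bmod9$ & 19, 71, 89, 109 & 17, 37, 53, 73, 107\\
$\pm2\bmod9$ & 11, 29, 61, 79, 101 & 7, 43, 47, 83, 97\\
$\pm4\bmod9$ & 31, 41, 59 & 13, 23, 67, 103, 113
\end{tabular}
\end{center}
For $y\leq119$, let $c$ be the largest number of primes below $y$ in one box. The primes counted by $r(y)$ share a single $B$, by the first step in the proof of Lemma \ref{large}, which did not use the assumption $r(y)>5$. Since $3\mid B$, they all satisfy $p^2\equiv n-B\bmod9$, and so lie in one row. If they meet both boxes of that row, then $(n-1)^2\equiv B^2\equiv(n+1)^2\bmod5$, so that $5\mid n$ and $N_5(y)=0$. In either case
$$r(y)+N_5(y)\leq\max\big(c+f(\lceil y/25\rceil),\,2c\big).$$
Hence (\ref{test}) also holds with $R=\max\big(c,\,2c-f(\lceil y/25\rceil)\big)$. For $y=20,45,90,119$ we have $c=1,2,4,5$, which gives $R=1,2,5,6$ respectively.

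\subsection{The Calculation}

In every row of Table \ref{check} we have $s>Q+E+R$, and for each type the intervals $[y,X]$ cover $[20,12500]$. So there is no counterexample with $n\geq400$.

\begin{table}[ht]
\caption{Intervals on which (\ref{test}) fails. A dagger marks the smaller choice of $R$.}
\label{check}
\centering\footnotesize\medskip
\begin{tabular}{|rr|rrrr||rr|c|rrrr|}
\hline
\multicolumn{6}{|c||}{Type I} & \multicolumn{7}{c|}{Type II}\\
$y$ & $X$ & $s$ & $Q$ & $E$ & $R$ & $y$ & $X$ & counts mod $9$ & $s$ & $Q$ & $E$ & $R$\\ \hline
20 & 25 & 6 & 0 & 0 & 5 & 20 & 49 & 2, 2, 1 & 3 & 1 & 0 & $^\dagger$1\\
25 & 35 & 7 & 1 & 0 & 5 & 45 & 90 & 3, 4, 4 & 7 & 3 & 1 & $^\dagger$2\\
35 & 44 & 9 & 2 & 1 & 5 & 90 & 119 & 7, 8, 6 & 13 & 4 & 3 & $^\dagger$5\\
44 & 55 & 12 & 2 & 1 & 8 & 119 & 160 & 9, 10, 8 & 17 & 6 & 4 & $^\dagger$6\\
55 & 65 & 14 & 3 & 2 & 8 & 160 & 200 & 10, 12, 12 & 22 & 7 & 6 & 8\\
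65 & 95 & 16 & 5 & 2 & 8 & 200 & 300 & 15, 14, 14 & 28 & 11 & 8 & 8\\
95 & 200 & 22 & 10 & 3 & 8 & 300 & 450 & 19, 20, 20 & 39 & 16 & 11 & 8\\
200 & 350 & 44 & 17 & 10 & 16 & 450 & 600 & 26, 30, 28 & 54 & 21 & 16 & 16\\
350 & 750 & 68 & 33 & 17 & 16 & 600 & 880 & 35, 36, 35 & 70 & 28 & 25 & 16\\
750 & 1400 & 130 & 57 & 39 & 16 & 880 & 1600 & 49, 49, 50 & 98 & 47 & 33 & 16\\
1400 & 3000 & 220 & 107 & 77 & 32 & 1600 & 2500 & 80, 82, 86 & 162 & 69 & 65 & 16\\
3000 & 7000 & 428 & 220 & 171 & 32 & 2500 & 4000 & 119, 125, 120 & 239 & 103 & 98 & 32\\
7000 & 12500 & 898 & 365 & 412 & 64 & 4000 & 7000 & 182, 184, 181 & 363 & 166 & 161 & 32\\
 & & & & & & 7000 & 12500 & 297, 298, 302 & 595 & 274 & 283 & 32\\ \hline
\end{tabular}
\end{table}

As an example, take the type II row with $y=450$ and $X=600$. For $q=5,7,11,13,17,19$ the numbers $\lceil y/q^2\rceil$ are $18,10,4,3,2,2$. At these $f$ takes the values $8,5,3,2,2,2$, so $E=16$. There are $Q=21$ primes in $[5,600/7)$, and $16^5\leq5\cdot600^2<32^5$ gives $R=16$. The total is $53$, while $s=26+28=54$.

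\subsection{The Integers Below $400$}

Finally, let $n<400$ be a counterexample, and recall that $4\nmid n-p^2$ for odd $p$. If $10\leq n\leq25$, then $n-9$ must equal $9$. If $26\leq n\leq49$, then $n-25$ must equal $9$ or $18$.

If $n\geq50$, each of $n-9$, $n-25$ and $n-49$ is divisible by the square of an odd prime. Their differences are $16$, $24$ and $40$, so at most one of them is divisible by $9$. Two of them therefore appear in the following list of the positive integers up to $390$ that are divisible by some $q^2\geq25$ but not by $4$, grouped by residue modulo $8$:
\begin{gather*}
\{25,49,121,169,225,289,361\},\quad\{50,98,242,250,338\},\quad\{75,147,275,363\},\\
\{125,245,325\},\quad\{150,294,350\},\quad\{175,343,375\}.
\end{gather*}
The only two that differ by $16$, $24$ or $40$ are $25$ and $49$, which gives $n=74$.

Thus $n\in\{18,34,43,74\}$. But then $n-2^2\in\{14,30,39,70\}$ is square-free. This completes the proof of Theorem \ref{main}.

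\end{document}
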